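\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{Tquestion*}{The tensor product question}
\newtheorem*{conv*}{Convention}

\newcommand{\R}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bM}{\mathbb M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Ad}{Ad}
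\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Tensor products of super McDuff factors]{Factorial relative commutants and tensor products of super McDuff factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A II$_1$ factor is super McDuff if its central sequence algebra is a II$_1$ factor. We construct a super McDuff factor $M$ for which the central sequence algebra of $M\otimes M$ has diffuse center. This answers a question of Atkinson, Goldbring and Kunnawalkam Elayavalli and shows that the converse of a theorem of Marrakchi is false. More precisely, we attach a super McDuff factor $M_I$ to each infinite set $I\subseteq\bN$ so that a finite tensor product of these factors is super McDuff exactly when the index sets are pairwise almost disjoint. Each $M_I$ embeds into $\R^\cU$ with factorial relative commutant, and the same criterion decides when a tensor product of these embeddings has factorial relative commutant. In particular, the extreme points of Brown's convex spaces of embeddings are not closed under tensor products. The construction rests on adapted rotations of Gaussian space and on hypercontractivity.
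\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Much of what we know about a II$_1$ factor is read off from the elements that almost commute with it. Such elements are gathered in a relative commutant inside an ultrapower, and the first thing to ask about this commutant is whether it has a center. The present article studies how the answer changes when two factors are tensored together.

For a separable II$_1$ factor $M$, the \textbf{central sequence algebra} of $M$ is $M_\cU:=M'\cap M^\cU$. The factor $M$ is \textbf{full} if $M_\cU=\bC$, \textbf{McDuff} if $M_\cU$ is nonabelian, and \textbf{super McDuff} if $M_\cU$ is a II$_1$ factor. The last property goes back to Dixmier and Lance \cite{DL}, who established it for the hyperfinite factor $\R$; the name is from \cite{GH}. It is enjoyed by infinite tensor products of full factors \cite{marr}, by all factors elementarily equivalent to $\R$ \cite{AGKE}, and by the infinitely generic factors \cite{CDI,GJKP}.

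Connes proved that $M\otimes P$ is full if and only if $M$ and $P$ are \cite{connes}. Marrakchi proved half of the corresponding statement for factoriality: if $(M\otimes P)_\cU$ is a factor, then so are $M_\cU$ and $P_\cU$ \cite[Theorem F]{marr}. The other half was raised by Atkinson, Goldbring and Kunnawalkam Elayavalli:

\begin{Tquestion*}[{\cite[Question 6.1.10]{AGKE}}]
If $M$ and $P$ are super McDuff, must $M\otimes P$ be super McDuff?
\end{Tquestion*}

The results obtained so far all point to a positive answer. The most recent is due to Jiang and Wu \cite{JW}, who treat the case where one of the two factors lies between $L([F,F])$ and $L(F)$, with $F$ being Thompson's group. The answer is also positive when one of the two factors satisfies the spectral gap criterion of \cite{GJKP}; see \S\ref{landscape}. Our first main result is that the general answer is negative.

\begin{thm*}
There is a separable super McDuff factor $M$ such that the center of $(M\otimes M)_\cU$ is diffuse.
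\end{thm*}

In fact we produce a whole family of factors and determine exactly which of their tensor products are super McDuff. Two subsets of $\bN$ are \textbf{almost disjoint} if their intersection is finite.

\begin{thm*}
There are separable II$_1$ factors $M_I$, indexed by the infinite sets $I\subseteq \bN$, with the following property. If $I_1,\dots,I_p$ are pairwise almost disjoint, then $M_{I_1}\otimes\cdots\otimes M_{I_p}$ is super McDuff. Otherwise its central sequence algebra has diffuse center.
\end{thm*}

The first theorem follows by taking $p=1$, and then $p=2$ with $I_1=I_2$. It also follows that $M_I$ remembers $I$ up to a finite set.

Factorial commutants matter as well for embeddings into $\R^\cU$. Brown showed that the unitary equivalence classes of embeddings of a separable II$_1$ factor into $\R^\cU$ form a convex space, and that its extreme points are the embeddings with factorial relative commutant \cite{brown}. These are therefore the natural counterpart of irreducible representations. An outer tensor product of irreducible representations is irreducible, and our last main result shows that the analogy breaks down at this point.

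\begin{thm*}
There are embeddings $\pi_I:M_I\hookrightarrow\R^\cU$ such that the relative commutant of
\[\pi_{I_1}\otimes\cdots\otimes\pi_{I_p}:M_{I_1}\otimes\cdots\otimes M_{I_p}\hookrightarrow(\R^{\otimes p})^\cU\]
is a factor if $I_1,\dots,I_p$ are pairwise almost disjoint, and has diffuse center otherwise. In particular, $\pi_I$ is an extreme point and $\pi_I\otimes\pi_I$ is not.
\end{thm*}

We now describe the mechanism. Let $b$ be the endpoint of a random walk with Gaussian steps in $\bC^k$, where $k$ is very large. We arrange for the central sequences of $M$ to be built from functions of the walk that are stable under a certain noise, and from transformations of the walk that nearly preserve this noise. A given low degree polynomial can be moved by rotating each step in a few directions, chosen as a function of the earlier steps. Such a rotation nearly preserves the noise provided the noise is much stronger on each step than on the previous one. Hence no nonscalar element is central in $M_\cU$.

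In $M\otimes M$ there are two independent endpoints $b$ and $b'$, and we consider $\re\langle b,b'\rangle/\sqrt{2k}$. Each available rotation displaces $b$ by much less than $\sqrt k$, and so changes this quantity only on a set of very small measure. By hypercontractivity, a noise stable element cannot concentrate on that set. Hence the quantity is central in $(M\otimes M)_\cU$.

Several ingredients are borrowed. Confining central sequences by a decreasing family of conditions goes back to McDuff \cite{mcduff}. Ioana and Spaas \cite{IS} showed that the resulting algebra need not be the tail of a sequence of subalgebras. We impose our conditions with Shlyakhtenko's semicircular systems \cite{shl} and a spectral gap argument of the kind made familiar by Popa \cite{popa}. Adapted rotations are classical in stochastic analysis (see \cite{UZ}), and Lemma \ref{linear} is a discrete form of martingale representation. The use of spectral gap to produce factorial commutants follows \cite{brown}, and quantum expanders were applied to super McDuff factors in \cite{GJKP}. The new points are the compatibility of adapted rotations with a time-ordered noise (Lemma \ref{admissible}) and the estimate for two copies in \S\S\ref{twocopies}.

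The article is arranged as follows. In \S\ref{prelim} we explain how to prescribe a central sequence algebra by means of Markov maps. The Gaussian estimates are in \S\ref{gauss}, and \S\ref{blocks} turns them into Markov maps on $\R$. The factors $M_I$ are built in \S\ref{main} (Theorem \ref{mainthm}) and their embeddings in \S\ref{embed} (Theorem \ref{embthm}). In \S\ref{landscape} we compare with the known examples and ask two questions.

\begin{conv*}
Throughout, $\cU$ is an arbitrary nonprincipal ultrafilter on $\bN$, and representing sequences are indexed by $\nu$. Tracial von Neumann algebras other than ultraproducts have separable predual. No set-theoretic hypothesis is used.
\end{conv*}

\section{Markov maps and central sequences}\label{prelim}

\subsection{Basic definitions}

A \textbf{Markov map} on a tracial von Neumann algebra $(B,\tau)$ is a normal unital completely positive map $\psi:B\to B$ such that $\tau(\psi(x)y)=\tau(x\psi(y))$ for all $x,y\in B$. It extends to a self-adjoint contraction of $L^2(B)$, and it acts coordinatewise on $B^\cU$. Finite and infinite tensor products of Markov maps are Markov. The \textbf{energy} of $x\in L^2(B)$ is
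\[\cE_\psi(x):=\|x\|_2^2-\langle\psi(x),x\rangle.\]
We have
\[\|x-\psi(x)\|_2^2\le 2\cE_\psi(x)\le 2\|x\|_2\,\|x-\psi(x)\|_2.\]
Thus $(x_\nu)_\cU\in B^\cU$ is fixed by $\psi$ if and only if $\lim_{\nu\to\cU}\cE_\psi(x_\nu)=0$.

\subsection{Prescribing the central sequence algebra}

Let $\Psi=(\Psi^r)_{r\ge1}$ be a sequence of Markov maps on $B$; superscripts on Markov maps are always indices. Let $a_1,a_2$ be the canonical generators of $L(\bF_2)$, and put $C=B\otimes L(\bF_2)$.

\begin{defn}
$M(B,\Psi)$ is the von Neumann algebra generated by $C$ and a $C$-valued semicircular family $(s_r)_{r\geq 1}$ with covariance
\[E_C(s_r\,c\,s_{r'})=\delta_{r,r'}\,(\Psi^r\otimes\tau)(c),\qquad c\in C.\]
\end{defn}

We use the following facts from \cite{shl}. The state $\tau\circ E_C$ is a faithful normal trace, and $\|s_r\|\le2$. The expectation of a word $c_0s_{r_1}c_1\cdots s_{r_l}c_l$ is a sum, over noncrossing pairings, of nested applications of the covariance. Finally,
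\[L^2(M(B,\Psi))=L^2(C)\oplus\bigoplus_{l\ge1}H^{\otimes_Cl},\]
where $H$ is the direct sum of the $C$-bimodules of the maps $\Psi^r\otimes\tau$.

\begin{lem}\label{gap}
Let $M=M(B,\Psi)$ and let $Q$ be any tracial von Neumann algebra. There is an absolute constant $c>0$ such that:
\begin{enumerate}
\item $\sum_{l=1}^2\|[a_l\otimes1,x]\|_2^2\ge c\,\|x-E_{B\otimes Q}(x)\|_2^2$ for all $x\in M\otimes Q$;
\item $\|[s_r\otimes 1,x]\|_2^2=2\cE_{\Psi^r\otimes\id}(x)$ for all $x\in B\otimes Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements compare quadratic forms on a Hilbert space, so it is enough to treat $Q=\bC$.

(1) As an $L(\bF_2)$-bimodule, each $H^{\otimes_Cl}$ is a multiple of the coarse bimodule. Hence $\bF_2$ acts on it by conjugation as a multiple of the regular representation. On $L^2(B)\otimes(\ell^2(\bF_2)\ominus\bC\delta_e)$, conjugation is a sum of quasi-regular representations with cyclic stabilizers. So the conjugation representation on $L^2(M)\ominus L^2(B)$ is weakly contained in the regular representation, and (1) follows because $\bF_2$ is nonamenable.

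(2) Expand $\|s_rx-xs_r\|_2^2$, using $E_C(s_r^2)=1$ and $\tau(x^*s_rxs_r)=\langle\Psi^r(x),x\rangle$.
\end{proof}

\begin{prop}\label{central}
For $1\le i\le p$ let $M_i=M(B_i,\Psi_i)$. Suppose that the elements of $B_i$ which commute with the range of $\Psi_i^r$ for some $r$ are $\|\cdot\|_2$-dense in $B_i$. Put $\bB=B_1\otimes\cdots\otimes B_p$, and let $\Psi^r_{(i)}$ denote $\Psi_i^r$ acting on the $i$th leg of $\bB$. Then
\[(M_1\otimes\cdots\otimes M_p)_\cU=\{x\in\bB^\cU:\Psi^r_{(i)}(x)=x\text{ for all }i\text{ and }r\}.\]
\end{prop}

\begin{proof}
By Lemma \ref{gap}(1), an element of the ultrapower commutes with all $p$ copies of $L(\bF_2)$ if and only if it lies in $\bB^\cU$. By Lemma \ref{gap}(2), an element of $\bB^\cU$ commutes with all the semicircular generators if and only if it is fixed by every $\Psi^r_{(i)}$. Such an element commutes with a dense subset of each $B_i$, and hence with $\bB$.
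\end{proof}

\section{Adapted rotations of Gaussian space}\label{gauss}

\subsection{Four classical facts}

\begin{fact}[Mehler, Nelson \cite{nelson}; see also \cite{janson}]\label{mehler}
Let $x,g$ be independent standard Gaussian vectors in $\mathbb R^l$, and let $0\le\rho_1,\dots,\rho_l<1$. Put $\tilde x_t=\rho_tx_t+\sqrt{1-\rho_t^2}\,g_t$. The operator $Tf(x)=\bE(f(\tilde x)\mid x)$ is Hilbert--Schmidt and has a symmetric positive kernel. The Hermite polynomial of multidegree $(d_t)$ is an eigenvector with eigenvalue $\prod_t\rho_t^{d_t}$. If $0<\rho<1$ and all $\rho_t\le\rho$, then $T$ is a contraction from $L^2$ to $L^{1+\rho^{-2}}$.
\end{fact}

\begin{fact}[Araki--Yamagami \cite{AY}]\label{AY}
For complex matrices $u,v$ of the same shape, $\|\,|u|-|v|\,\|_{\HS}\le\sqrt2\,\|u-v\|_{\HS}$.
\end{fact}

\begin{fact}\label{entropy}
For probability densities $\kappa,\kappa'$, the quantity $\|\sqrt{\kappa'}-\sqrt\kappa\|_2^2$ is at most the relative entropy of $\kappa'$ with respect to $\kappa$. Relative entropy obeys the chain rule. For Gaussian laws with the same covariance $\sigma^2 1$ and means $y,y'$, it equals $|y-y'|^2/2\sigma^2$.
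\end{fact}

\begin{fact}[Halmos \cite{halmos}]\label{halmos}
If $(A,\tau)$ is diffuse and abelian, then the group $\Aut(A,\tau)$, with the topology of pointwise $\|\cdot\|_2$-convergence, has a dense locally finite subgroup, namely the group of dyadic permutations.
\end{fact}

\subsection{The levels and the noise}\label{params}

For the rest of this section, fix integers $m,N\ge1$ and $0<\epsilon<1$. We choose constants $\ell_r,\Theta_r,\lambda_r,D_r$ for $r=m,m-1,\dots,1$, in this order, starting from $\ell_m=1$. Given $\ell_r$, put $\Theta_r=8\sqrt{\ell_r}$ and choose $0<\lambda_r<\epsilon$ with
\begin{equation}\label{lambda}
8N\ell_r\,D_{j+1}\Theta_j^2\,\lambda_r<\epsilon\qquad(r\le j<m).
\end{equation}
Next choose an integer $D_r\ge1$ with
\begin{equation}\label{degree}
(1-\lambda_r^{\ell_r})^{D_r}\le\tfrac12,
\end{equation}
and, if $r>1$, put $\ell_{r-1}=256D_r^2\,\ell_r$.

Now let $k\ge1$. It is essential that \emph{none of the above constants depends on $k$}, which will be chosen last.

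We regard $\bC^k$ as $\mathbb R^{2k}$ with the inner product $\re\langle\cdot,\cdot\rangle$. A standard Gaussian vector has real coordinates of variance $1$. Let $(\Omega,\mu)$ be $(\bC^k)^{\ell_1}$ with the standard Gaussian measure, and put $A=L^\infty(\Omega,\mu)$.

Divide $\{1,\dots,\ell_1\}$ into $\ell_r$ consecutive intervals of equal length, called the \textbf{slots of level $r$}. Each slot of level $r+1$ is a union of $256D_{r+1}^2$ slots of level $r$. Let $x^r_t$ be the sum of the coordinates in the $t$th slot of level $r$, divided by $\sqrt{\ell_1/\ell_r}$. Then $x^r_1,\dots,x^r_{\ell_r}$ are independent standard Gaussian vectors in $\bC^k$. The vector
\[b:=x^m_1=\ell_r^{-1/2}\sum_t x^r_t\]
does not depend on $r$. Let $V^r\subseteq L^2(A)$ be the space of complex polynomials of degree at most $D_r$ in the real coordinates of $x^r$.

The \textbf{noise of level $r$} replaces $x^r_t$ by
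\[\tilde x^r_t=\rho_tx^r_t+\sqrt{1-\rho_t^2}\,g_t,\qquad\text{where }\rho_t=1-\delta_t,\quad \delta_t=\lambda_r^{\ell_r+1-t},\]
and the $g_t$ are fresh standard Gaussian vectors. Thus $\delta_{t-1}=\lambda_r\delta_t$ and $\lambda_r^{\ell_r}\le\delta_t\le\lambda_r$.

Let $\kappa^r$ be the density of $(x^r,\tilde x^r)$ with respect to the product Gaussian measure, viewed as a function on $\Omega\times\Omega$. Put $\xi^r=\sqrt{\kappa^r}$, a unit vector in $L^2(A\otimes A)$. Let $T^r$ be the operator on $L^2(A)$ with kernel $\kappa^r$. It is of the kind described in Fact \ref{mehler}, and it annihilates the orthogonal complement of the functions of $x^r$. By \eqref{degree},
\begin{equation}\label{lowdeg}
T^rV^r\subseteq V^r\quad\text{and}\quad\|T^r|_{L^2(A)\ominus V^r}\|\le\tfrac12.
\end{equation}

\begin{defn}
The \textbf{displacement} of $\alpha\in\Aut(A,\tau)$ is $\Delta(\alpha):=\bE|\alpha(b)-b|^2$. We call $\alpha$ \textbf{$j$-admissible} if
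\[\Delta(\alpha)<17N\qquad\text{and}\qquad\langle(\alpha\otimes\alpha)\xi^r,\xi^r\rangle>1-\epsilon/2\quad\text{for all }r\le j.\]
\end{defn}

The $j$-admissible automorphisms form an open subset of $\Aut(A,\tau)$ containing the identity.

\subsection{Moving polynomials}

Fix $1\le j<m$. In this subsection we write $x_t$, $\ell$, $\Theta$, $D$ for $x^j_t$, $\ell_j$, $\Theta_j$, $D_{j+1}$, and $x_{<t}$ for $(x_1,\dots,x_{t-1})$. We first show that an element of $V^{j+1}$ is nearly linear in each step of level $j$.

\begin{lem}\label{linear}
To each real $f\in V^{j+1}\ominus\bC1$ one can attach, linearly in $f$, polynomial maps $u_t^f:(\bC^k)^{t-1}\to\bC^k$ of degree at most $D$ such that the function
\[\Pi f:=\sum_{t=1}^{\ell}\re\langle x_t,u_t^f(x_{<t})\rangle\]
satisfies $\|\Pi f\|_2^2=\sum_t\bE|u_t^f|^2\le\|f\|_2^2$ and $\|f-\Pi f\|_2\le\|f\|_2/16$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the products of real coordinates taken from pairwise distinct $x_t$. Up to a constant factor, the $d$th Wiener chaos of $(x_t)_t$ is isometric to the space of symmetric families of tensors $h(t_1,\dots,t_d)\in(\mathbb R^{2k})^{\otimes d}$; see \cite{janson}. In this picture, $\Pi$ deletes the terms in which two of the $t_i$ coincide.

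The chaos components of $f$ have $1\le d\le D$. For each of them, $h(t_1,\dots,t_d)$ depends only on the slots of level $j+1$ that contain $t_1,\dots,t_d$. Once these slots are specified, the proportion of tuples with a coincidence is at most $\binom d2/(256D^2)\le1/256$. This proves the estimate for $f-\Pi f$.

Grouping the monomials of $\Pi f$ according to the last slot they involve gives the stated form. The resulting terms are martingale differences, which gives the formula for the norm.
\end{proof}

Let $f_1,\dots,f_n\in V^{j+1}\ominus\bC1$ be real and orthonormal, with $n\le2N$. Let $u_t=u_t(x_{<t})$ be the $k\times n$ matrix with columns $u_t^{f_1},\dots,u_t^{f_n}$. Then $\bE\|u_t\|_{\HS}^2\le2N$. For $\theta\in[-\Theta,\Theta]^\ell$, define unitary $k\times k$ matrices
\[O_t=O_t(x_{<t}):=\exp\big(i\theta_t|u_t^*|\big),\qquad |u_t^*|=(u_tu_t^*)^{1/2}.\]

Let $\gamma_\theta:\Omega\to\Omega$ multiply every coordinate in the $t$th slot of level $j$ by $O_t$. It is a bijection, since it can be inverted one slot at a time. It preserves $\mu$, since $O_t$ is a fixed unitary once the earlier slots are given. Define $\alpha_\theta\in\Aut(A,\tau)$ by $\alpha_\theta(f)=f\circ\gamma_\theta$.

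\begin{lem}\label{admissible}
Every $\alpha_\theta$ is $j$-admissible.
\end{lem}

\begin{proof}
We have $\alpha_\theta(b)-b=\ell^{-1/2}\sum_t(O_t-1)x_t$, and the summands are martingale differences. The matrix $O_t-1$ has rank at most $2N$ and norm at most $2$. Hence
\[\Delta(\alpha_\theta)=\ell^{-1}\sum_t2\,\bE\|O_t-1\|_{\HS}^2\le16N.\]

Now fix $r\le j$, and let $\rho_s,\delta_s$ refer to the noise of level $r$. For a slot $s$ of level $r$, let $t(s)$ be the slot of level $j$ that contains it. The map $\gamma_\theta$ induces the bijection
\[x^r\mapsto y,\qquad y_s=O_{t(s)}\,x^r_s,\]
of the variables of level $r$, in which $O_{t(s)}$ depends only on $x^r_{<s}$. Apply this bijection to both $x^r$ and its noisy copy $\tilde x^r$. We write $\tilde y$, $\tilde O$, $\tilde u$ for the quantities computed from $\tilde x^r$. Let $h$ be the relative entropy of the law of $(y,\tilde y)$ with respect to the law of $(x^r,\tilde x^r)$. By Fact \ref{entropy},
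\[\|(\alpha_\theta\otimes\alpha_\theta)\xi^r-\xi^r\|_2^2\le h.\]

The pair $(y_{<s},\tilde y_{<s})$ determines $(x^r_{<s},\tilde x^r_{<s})$, and hence $O:=O_{t(s)}$ and $\tilde O:=\tilde O_{t(s)}$. Conditionally on this pair, $y_s$ is a standard Gaussian vector. Given $y_s$ as well, $\tilde y_s$ is Gaussian with mean $\rho_s\tilde OO^{-1}y_s$ and covariance $(1-\rho_s^2)1$. Under the reference law the mean would be $\rho_sy_s$, with the same covariance. So the chain rule gives
\[h=\sum_s\frac{\rho_s^2}{1-\rho_s^2}\,\bE\|O_{t(s)}-\tilde O_{t(s)}\|_{\HS}^2.\]

The term $s=1$ vanishes. For $s>1$, the entries of $u_{t(s)}$ are polynomials of degree at most $D$ in $x^r_{<s}$. The eigenvalues of $T^r$ on such polynomials are at least $(1-\delta_{s-1})^D\ge1-D\delta_{s-1}$. Therefore
\[\bE\|u_{t(s)}-\tilde u_{t(s)}\|_{\HS}^2\le2D\delta_{s-1}\,\bE\|u_{t(s)}\|_{\HS}^2\le4ND\delta_{s-1}.\]
For self-adjoint matrices $v,w$ we have $\|e^{iv}-e^{iw}\|_{\HS}\le\|v-w\|_{\HS}$. Together with Fact \ref{AY}, this yields
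\[\bE\|O_{t(s)}-\tilde O_{t(s)}\|_{\HS}^2\le8ND\Theta^2\delta_{s-1}.\]
Since $1-\rho_s^2\ge\delta_s$ and $\delta_{s-1}=\lambda_r\delta_s$, we conclude from \eqref{lambda} that
\[h\le8N\ell_rD\Theta^2\lambda_r<\epsilon.\]
As $\xi^r$ is a real unit vector, this gives $\langle(\alpha_\theta\otimes\alpha_\theta)\xi^r,\xi^r\rangle>1-\epsilon/2$.
\end{proof}

We write $P_W$ for the orthogonal projection onto a subspace $W$, and $\bE_\theta$ for the average over $\theta$ uniform in $[-\Theta,\Theta]^\ell$.

\begin{lem}\label{average}
If $W$ is the complex span of $f_1,\dots,f_n$, then $\|\bE_\theta P_W\alpha_\theta P_W\|\le1/4$.
\end{lem}

\begin{proof}
The operator has a real matrix in the basis $f_1,\dots,f_n$. So it suffices to test it on real unit vectors $f$ and $f'=\sum_ac_af_a$ in $W$. By Lemma \ref{linear},
\[|\langle\alpha_\theta f,f'\rangle-\langle\alpha_\theta\Pi f,\Pi f'\rangle|\le1/8.\]
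Put $y_t=O_tx_t$. Both $\Pi f'$ and $\alpha_\theta\Pi f=\sum_t\re\langle O_tx_t,u_t^f(y_{<t})\rangle$ are sums of martingale differences for the filtration generated by $(x_t)$. Hence
\[\langle\alpha_\theta\Pi f,\Pi f'\rangle=\sum_t\bE\,\re\big\langle u_t^f(y_{<t}),\,O_tu_t(x_{<t})c\big\rangle .\]

In the $t$th term, $\theta_t$ occurs only in $O_t$. The average of $O_t$ over $\theta_t$ is $\phi(\Theta|u_t^*|)$, where $\phi(s)=(\sin s)/s$. Since $|s\phi(\Theta s)|\le1/\Theta$, the matrix $\phi(\Theta|u_t^*|)u_t$ has operator norm at most $1/\Theta$. Moreover, $y$ has the same law as $x$ for each $\theta$. Thus
\[|\bE_\theta\langle\alpha_\theta\Pi f,\Pi f'\rangle|\le\frac1\Theta\sum_t(\bE|u_t^f|^2)^{1/2}\le\frac{\sqrt\ell}{\Theta}=\frac18.\qedhere\]
\end{proof}

\subsection{Passing to a finite group}

\begin{prop}\label{finite}
There are a finite group $H\le\Aut(A,\tau)$ and, for each $1\le j<m$, a nonempty set $\Sigma^j\subseteq H$ of $j$-admissible automorphisms with the following property. For each subspace $W\subseteq V^{j+1}\ominus\bC1$ of dimension at most $N$, some convex combination $\Lambda$ of elements of $\Sigma^j$ satisfies $\|P_W\Lambda P_W\|<1/2$.
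\end{prop}

\begin{proof}
Let $\mathcal L$ be a dense locally finite subgroup of $\Aut(A,\tau)$, as in Fact \ref{halmos}. Fix $j$ and $W$. Taking real and imaginary parts, we find that $W$ lies in the span of at most $2N$ real orthonormal elements of $V^{j+1}\ominus\bC1$.

The mean of a bounded random vector in a finite-dimensional space is a convex combination of its values. So Lemmas \ref{admissible} and \ref{average} give a finite convex combination $\Lambda$ of $j$-admissible automorphisms with $\|P_W\Lambda P_W\|\le1/4$. Admissibility is an open condition. We may therefore take these automorphisms in $\mathcal L$, at the price of weakening the bound to $\|P_W\Lambda P_W\|<1/2$.

This strict inequality persists under small changes of $W$, and $W$ ranges over a finite union of compact Grassmannians. Hence finitely many automorphisms suffice for all $W$. Let $\Sigma^j$ consist of these and the identity, and let $H$ be the group generated by all the $\Sigma^j$.
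\end{proof}

\section{The building blocks}\label{blocks}

\subsection{The statement}

For a Markov map $\psi$ that is compact on $L^2$, let $K(\psi)$ be the span of its eigenvectors with eigenvalue of modulus greater than $1/2$. This space is finite-dimensional and contains $1$. The following proposition is all that the later sections use from \S\ref{gauss} and \S\ref{blocks}.

\begin{prop}\label{block}
Let $m,N\ge1$ and $0<\epsilon<1$. There are Markov maps $\psi^1,\dots,\psi^m$ on $\R$ that are compact on $L^2(\R)$, nonempty finite sets $S^1,\dots,S^{m-1}$ of trace zero unitaries of $\R$, and a unitary $X\in\R\otimes\R$, such that:
\begin{enumerate}
\item $\cE_{\psi^r}(v)\le\epsilon$ whenever $v\in S^j$ and $r\le j$;
\item if $j<m$ and $W\subseteq K(\psi^{j+1})\ominus\bC1$ has dimension at most $N$, then some convex combination $\Lambda$ of the maps $\Ad v$, $v\in S^j$, satisfies $\|P_W\Lambda P_W\|\le1/2$;
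\item $\cE_{\psi^r\otimes\id}(X)\le\epsilon$ and $\cE_{\id\otimes\psi^r}(X)\le\epsilon$ for all $r$;
\item $\|[X,(\psi^1\otimes\psi^1)(y)]\|_2\le\epsilon\|y\|_2$ for all $y\in\R\otimes\R$;
\item $|\tau(X^l)-e^{-l^2/2}|\le\epsilon$ for all integers $l$ with $|l|\le1/\epsilon$.
\end{enumerate}
\end{prop}

Items (1) and (2) say that a few elements of low energy at one level can always be moved by a unitary of low energy at all the preceding levels. Items (3) and (4) say that the unitary $X$ has low energy at every level, and yet almost commutes with everything that has low energy at the first level.

\subsection{One copy}

We keep the notation of \S\ref{gauss}.

\medskip\noindent\emph{The algebra.} We define finite groups $G^m\le\cdots\le G^1$ with compatible actions $g\mapsto\alpha_g\in H$. Let $G^m$ be trivial. Given $G^{j+1}$, let
\[G^j=H\times\big((\mathbb Z/2)\wr G^{j+1}\big),\]
acting on $A$ through its first coordinate. Embed $G^{j+1}$ in $G^j$ by $g\mapsto(\alpha_g,g)$.

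Let $\iota_g\in\bigoplus_{G^{j+1}}\mathbb Z/2$ be the element supported at $g$. For $h\in\Sigma^j$, put $\hat h=(h,\iota_e)\in G^j$. Then $\hat h\ne e$ and $\alpha_{\hat h}=h$. For $g\in G^{j+1}$, the second coordinate of $\hat hg\hat h^{-1}$ is $(\iota_e+\iota_g)g$. Therefore
\begin{equation}\label{malnormal}
\hat h\,G^{j+1}\hat h^{-1}\cap G^{j+1}=\{e\}.
\end{equation}

Put $G=G^1$, $B=A\rtimes G$ and $S^j=\{u_{\hat h}:h\in\Sigma^j\}$, where the $u_g$ are the canonical unitaries. The algebra $B$ is of type I, so we may fix a trace-preserving embedding $B\subseteq\R$.

\medskip\noindent\emph{The maps.} For $g\in G$, let $T^r_g$ be the operator on $L^2(A)$ with kernel
\[\xi^r\cdot(\alpha_g\otimes\alpha_g)(\xi^r).\]
This kernel is real and symmetric. It is square integrable because $\kappa^r\in L^2$. Thus $T_g^r$ is self-adjoint and compact, and $T^r_e=T^r$.

We claim that $fu_g\mapsto T^r_g(f)u_g$ is a Markov map on $B$. Consider $(A\otimes A)\rtimes G$ for the diagonal action. It contains two copies of $B$, namely $B_1=(A\otimes1)\rtimes G$ and $B_2=(1\otimes A)\rtimes G$. Our map is
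\[B_2\ni y\mapsto E_{B_1}(\xi^ry\,\xi^r),\]
with the expectation taken on $L^1$. So it is completely positive. It is unital because $E_{B_1}(\kappa^r)=1$, and it is self-adjoint on $L^2(B)$ because each $T^r_g$ is. This proves the claim.

Put $\beta=\epsilon/34N$ and $\Delta(g)=\Delta(\alpha_g)$. The function $\Delta$ is conditionally negative definite on $G$, being the squared norm of the cocycle $g\mapsto\alpha_g(b)-b$. By Schoenberg's theorem,
\[\chi^r(g):=1_{G^r}(g)\,e^{-\beta\Delta(g)}\]
is a real positive definite function with $\chi^r(e)=1$. Define
\[\psi^r(fu_g)=\chi^r(g)\,T^r_g(f)\,u_g,\]
and extend $\psi^r$ to $\R$ by precomposing with $E_B$. This is a Markov map, and it is compact on $L^2(\R)$ since $G$ is finite.

\begin{proof}[Proof of Proposition \ref{block}(1) and (2)]
(1) Let $h\in\Sigma^j$ and $r\le j$. Then $\hat h\in G^r$, and admissibility gives
\[\langle\psi^r(u_{\hat h}),u_{\hat h}\rangle=e^{-\beta\Delta(h)}\langle(h\otimes h)\xi^r,\xi^r\rangle\ge(1-\epsilon/2)^2\ge1-\epsilon.\]

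(2) The map $\psi^{j+1}$ preserves each $L^2(A)u_g$, vanishes there if $g\notin G^{j+1}$, and agrees with $T^{j+1}$ on $L^2(A)$. By \eqref{lowdeg},
\[K(\psi^{j+1})\subseteq V^{j+1}\oplus\bigoplus_{g\in G^{j+1}\setminus\{e\}}L^2(A)u_g.\]
In particular, $W':=E_A(W)$ is a subspace of $V^{j+1}\ominus\bC1$ of dimension at most $N$. For $w,w'\in W$ and $h\in\Sigma^j$, \eqref{malnormal} implies that
\[\langle u_{\hat h}wu_{\hat h}^*,w'\rangle=\langle h(E_Aw),E_Aw'\rangle.\]
Now apply Proposition \ref{finite} to $W'$.
\end{proof}

\subsection{Two copies}\label{twocopies}

Let $b$ and $b'$ be the two copies of $b$ on $\Omega\times\Omega$, and define
\[Z=\frac{\re\langle b,b'\rangle}{\sqrt{2k}},\qquad X=e^{iZ}\in A\otimes A.\]

\begin{proof}[Proof of Proposition \ref{block}(3)--(5)]
(3) Let $\tilde b=\ell_r^{-1/2}\sum_t\tilde x^r_t$ be the result of applying the noise of level $r$ to $b$. Then $\bE|b-\tilde b|^2=4k\ell_r^{-1}\sum_t\delta_t\le4k\lambda_r$. The vector $b'$ is independent of $(b,\tilde b)$, so
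\[\cE_{\psi^r\otimes\id}(X)=\tfrac12\bE|X(b,b')-X(\tilde b,b')|^2\le\frac{\bE|b-\tilde b|^2}{4k}\le\lambda_r<\epsilon.\]
The other leg is symmetric.

(4) Put $q_0=1+(1-\lambda_1^{\ell_1})^{-2}>2$, and define $2<p_0<\infty$ by $1/p_0+1/q_0=1/2$. These exponents do not depend on $k$. By Fact \ref{mehler}, $T^1\otimes T^1$ is a contraction from $L^2$ to $L^{q_0}$.

By the inequality of arithmetic and geometric means, the kernel of $T^1_g$ is at most the average of the kernels of $T^1$ and $\alpha_gT^1\alpha_g^{-1}$. So for $g,g'\in G$, the nonnegative kernel of $T_g^1\otimes T_{g'}^1$ is at most the average of the kernels of four conjugates of $T^1\otimes T^1$ by measure-preserving transformations. It follows that
\begin{equation}\label{hyper}
\|(T^1_g\otimes T^1_{g'})F\|_{q_0}\le\|F\|_2\qquad(F\in L^2(A\otimes A)).
\end{equation}

Next, put $s=\Delta(g)+\Delta(g')$. We have
\[\sqrt{2k}\,\big(Z-(\alpha_g\otimes\alpha_{g'})Z\big)=\re\langle b-\alpha_g(b),b'\rangle+\re\langle\alpha_g(b),b'-\alpha_{g'}(b')\rangle.\]
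In each inner product, one argument is a standard Gaussian vector independent of the other. So the two terms have $L^2$-norms $\Delta(g)^{1/2}$ and $\Delta(g')^{1/2}$. Hence the function $Y_{g,g'}:=X-(\alpha_g\otimes\alpha_{g'})X$ satisfies $\|Y_{g,g'}\|_2^2\le s/k$. Since $|Y_{g,g'}|\le2$, we get
\begin{equation}\label{Lp}
\|Y_{g,g'}\|_{p_0}\le2(s/k)^{1/p_0}.
\end{equation}

The operator $y\mapsto[X,(\psi^1\otimes\psi^1)(y)]$ vanishes on the orthogonal complement of $L^2(B\otimes B)$. It preserves each of the orthogonal summands $L^2(A\otimes A)(u_g\otimes u_{g'})$, on which it acts by
\[F\mapsto e^{-\beta s}\,Y_{g,g'}\cdot(T^1_g\otimes T^1_{g'})F.\]
By \eqref{hyper}, \eqref{Lp} and H\"older's inequality, its norm is at most
\[\sup_{s\ge0}\,2e^{-\beta s}(s/k)^{1/p_0}\le2(\beta k)^{-1/p_0}.\]
Neither $\beta$ nor $p_0$ depends on $k$, so (4) holds for all large $k$.

(5) Conditioning on $b$ gives $\tau(X^l)=\bE\exp(-l^2|b|^2/4k)=(1+l^2/2k)^{-k}$. So (5) also holds for all large $k$. We fix such a $k$, and the proof is complete.
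\end{proof}

\section{Super McDuff factors and their tensor products}\label{main}

\subsection{The factors $M_I$}

We apply Proposition \ref{block} once for each $n\ge1$, by recursion. At stage $n$ we use a fresh copy $\R_n$ of $\R$ and the parameters
\[m=n,\qquad\epsilon=2^{-n},\qquad N=N_n:=\prod_{l<n}\max_{r\le l}\dim K(\psi^r_l).\]
Call the resulting objects $\psi^r_n$, $S^j_n$ and $X_n$. For $r>n$, set $\psi^r_n=\tau(\cdot)1$. Write $K^r_n=K(\psi_n^r)$, so that $K_n^r=\bC1$ for $r>n$.

\begin{defn}
For an infinite set $I\subseteq\bN$, put
\[\R_I=\bigotimes_{n\in I}\R_n,\qquad\Psi^r_I=\bigotimes_{n\in I}\psi^r_n,\qquad M_I=M(\R_I,\Psi_I).\]
\end{defn}

By Lemma \ref{gap}(1), the center of $M_I$ lies in the factor $\R_I$. So $M_I$ is a separable II$_1$ factor. The range of $\Psi_I^r$ commutes with $\R_n$ for $n<r$, so Proposition \ref{central} applies.

Fix infinite sets $I_1,\dots,I_p$, and put $\bB=\R_{I_1}\otimes\cdots\otimes\R_{I_p}$. This is a tensor product of copies of $\R$, one for each \textbf{site} $(i,n)$ with $n\in I_i$. We call $n$ the \textbf{height} of the site. By Proposition \ref{central}, the central sequence algebra of $M_{I_1}\otimes\cdots\otimes M_{I_p}$ is
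\[\cC:=\{x\in\bB^\cU:\Psi^r_{(i)}(x)=x\text{ for all }i\text{ and }r\}.\]
We write $\boldsymbol\Psi^r=\Psi^r_{(1)}\cdots\Psi^r_{(p)}$ for the tensor product of the $\psi^r_n$ over all sites.

\subsection{Almost disjoint index sets}

Suppose in this subsection that $I_1,\dots,I_p$ are pairwise almost disjoint. Choose $n_0\geq 1$ so that there is at most one site of each height $n\ge n_0$. We identify such a site with its height.

\begin{lem}\label{move}
Let $r\ge n_0$, let $z\in\bB$ have trace zero, and let $\eta>\|z-\boldsymbol\Psi^{r+1}(z)\|_2$. Then there are an integer $L$ and a unitary $v=\bigotimes_nv_n$, where $n$ runs over the sites with $r<n\le L$ and $v_n\in S^r_n$, such that:
\begin{enumerate}
\item $\cE_{\Psi^{r'}_{(i)}}(v)\le2^{-r}$ for all $i$ and all $r'\le r$;
\item $\|[v,z]\|_2\ge\|z\|_2-6\eta$.
\end{enumerate}
If $z$ is supported on the sites of height at most $\nu$, we may take $L=\nu$.
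\end{lem}

\begin{proof}
Item (1) holds for any choice of the $v_n$. Indeed, by Proposition \ref{block}(1),
\[\langle\Psi^{r'}_{(i)}(v),v\rangle\ge\prod_{n>r}(1-2^{-n})\ge1-2^{-r}.\]

Let $Q$ be the tensor product, over all sites, of the projections onto the spaces $K_n^{r+1}$. It commutes with $\boldsymbol\Psi^{r+1}$, and $\boldsymbol\Psi^{r+1}$ has norm at most $1/2$ on the range of $1-Q$. Hence $\|z-Qz\|_2<2\eta$.

Let $z'$ be the image under $Q$ of the expectation of $z$ onto the sites of height at most $L$. Take $L$ large enough that $\|z-z'\|_2<2\eta$; in the last case of the statement, $L=\nu$ will do. Then $z'\perp1$, and
\[z'\in\bigotimes_{n\in J}K^{r+1}_n,\]
where $J$ is the set of sites with $r<n\le L$.

Decompose $z'=\sum_{n\in J}z_n$ orthogonally, with
\[z_n\in\Big(\bigotimes_{l\in J,\ l<n}K^{r+1}_l\Big)\otimes(K_n^{r+1}\ominus\bC1)\otimes1.\]
The sites in $J$ have distinct heights, so the first tensor factor has dimension at most $N_n$. We may therefore replace $K_n^{r+1}\ominus\bC1$ by a subspace $W_n$ of dimension at most $N_n$. Proposition \ref{block}(2) gives a convex combination $\Lambda_n$ of the maps $\Ad v_n$, $v_n\in S_n^r$, with $\|P_{W_n}\Lambda_nP_{W_n}\|\le1/2$.

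Put $\Lambda=\bigotimes_{n\in J}\Lambda_n$. Each $\Lambda_n$ is a contraction that fixes $1$ and preserves its orthogonal complement. Hence $\langle\Lambda z_n,z_{n'}\rangle=0$ for $n\ne n'$, while $|\langle\Lambda z_n,z_n\rangle|\le\|z_n\|_2^2/2$. So $|\langle\Lambda z',z'\rangle|\le\|z'\|_2^2/2$.

Since $\Lambda$ is a convex combination of maps $\Ad v$ with $v$ as in the statement, one such $v$ satisfies $\re\langle vz'v^*,z'\rangle\le\|z'\|_2^2/2$. For this $v$ we have $\|[v,z']\|_2\ge\|z'\|_2$, and thus
\[\|[v,z]\|_2\ge\|z\|_2-3\|z-z'\|_2\ge\|z\|_2-6\eta.\qedhere\]
\end{proof}

\begin{prop}\label{factor}
If $z\in\cC$ has trace zero, then there is a unitary $v\in\cC$ with $\|[v,z]\|_2\ge\|z\|_2$.
\end{prop}

\begin{proof}
Write $z=(z_\nu)_\cU$ with $\tau(z_\nu)=0$. The element $z$ is fixed by every $\boldsymbol\Psi^{r}$. So we can choose $r_\nu\ge n_0$ with $r_\nu\to\infty$ and $\|z_\nu-\boldsymbol\Psi^{r_\nu+1}(z_\nu)\|_2\to0$ along $\cU$. Apply Lemma \ref{move} to $z_\nu$ and $r_\nu$, with $\eta_\nu\to0$ along $\cU$, to obtain unitaries $v^{(\nu)}$. Then $v=(v^{(\nu)})_\cU$ lies in $\cC$ by item (1) of that lemma, and satisfies the required inequality by item (2).
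\end{proof}

\subsection{The main theorem}

\begin{thm}\label{mainthm}
If $I_1,\dots,I_p$ are pairwise almost disjoint, then $M_{I_1}\otimes\cdots\otimes M_{I_p}$ is super McDuff. Otherwise, the center of its central sequence algebra is diffuse.
\end{thm}

\begin{proof}
Suppose that the sets are pairwise almost disjoint. Then $\cC$ is a factor by Proposition \ref{factor}. To see that it is infinite-dimensional, list $I_1$ as $n_1<n_2<\cdots$. For $l,\nu\geq1$, place an element of $S_n^{n-1}$ at the site $(1,n)$, where $n=n_{\nu+l}$. By Proposition \ref{block}(1), each $l$ gives an element of $\cC$ as $\nu$ varies, and these elements are orthonormal.

Now suppose, after relabeling, that $I_1\cap I_2$ is infinite. For large $\nu$, let $n(\nu)$ be the largest element of $I_1\cap I_2$ that is at most $\nu$. Place $X_{n(\nu)}$ at the two sites $(1,n(\nu))$ and $(2,n(\nu))$, and put $X=(X_{n(\nu)})_\cU$. By Proposition \ref{block}(3), $X\in\cC$.

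The map $\boldsymbol\Psi^1$ is the tensor product of $\psi^1_{n(\nu)}\otimes\psi^1_{n(\nu)}$ on these two sites with a contraction on the remaining sites. Proposition \ref{block}(4) bounds the norm of an operator on a Hilbert space, so it survives this tensoring:
\begin{equation}\label{rigid}
\|[X_{n(\nu)},\boldsymbol\Psi^1(y)]\|_2\le2^{-n(\nu)}\|y\|_2\qquad(y\in\bB).
\end{equation}
Every element of $\cC$ is fixed by $\boldsymbol\Psi^1$, and therefore commutes with $X$. Thus $X\in\cZ(\cC)$.

By Proposition \ref{block}(5), $\tau(X^l)=e^{-l^2/2}$ for all $l\in\mathbb Z$. So the spectral measure of $X$ has no atoms, and $\cZ(\cC)$ is diffuse.
\end{proof}

\begin{cor}
Each $M_I$ is super McDuff, and $M_I\otimes M_I$ is not.
\end{cor}

\begin{cor}
If $M_I\cong M_J$, then the symmetric difference of $I$ and $J$ is finite.
\end{cor}

\begin{proof}
If, say, $J'=I\setminus J$ is infinite, then $M_{J'}\otimes M_J$ is super McDuff and $M_{J'}\otimes M_I$ is not.
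\end{proof}

\begin{cor}
Given any countable graph, one can assign super McDuff factors to its vertices so that the tensor product over a finite nonempty set of vertices is super McDuff if and only if that set spans no edge.
\end{cor}

\begin{proof}
Choose pairwise disjoint infinite subsets of $\bN$, one for each vertex and one for each edge. To a vertex assign $M_I$, where $I$ is the union of its own set and the sets of the edges at that vertex.
\end{proof}

\section{Embeddings into $\R^\cU$ with factorial commutant}\label{embed}

\subsection{Matrix models}

We need one more published result.

\begin{fact}[Voiculescu \cite{voic}, Hastings \cite{hastings}]\label{random}
Independent Haar distributed unitaries $w_1,w_2,\dots$ in $\bM_d$ converge in $*$-distribution to free Haar unitaries as $d\to\infty$, in probability. Moreover, with probability tending to $1$,
\begin{equation}\label{expander}
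\sum_{l=1}^2\|[w_l,y]\|_2^2\ge\tfrac13\|y-\tr(y)1\|_2^2\qquad\text{for all }y\in\bM_d.
\end{equation}
\end{fact}

For each $n$, choose an increasing sequence $(\R_{n,\nu})_{\nu\ge n}$ of matrix subalgebras of $\R_n$ with dense union. We require that each element of $\bigcup_jS^j_n$ be within $\nu^{-2}$ of a unitary of $\R_{n,\nu}$, and that $X_n$ be within $\nu^{-2}$ of a unitary of $\R_{n,\nu}\otimes\R_{n,\nu}$, in $\|\cdot\|_2$. For an infinite set $I$, put
\[P_{I,\nu}=\bigotimes_{n\in I,\ n\le\nu}\R_{n,\nu}.\]
These matrix algebras increase with $\nu$, and their union is dense in $\R_I$.

\begin{lem}\label{model}
Fix $I$ and write $P_\nu=P_{I,\nu}$. There are integers $d_\nu$, unitaries $w_{1,\nu},w_{2,\nu}\in\bM_{d_\nu}$ satisfying \eqref{expander}, and self-adjoint elements $s_{r,\nu}\in P_\nu\otimes\bM_{d_\nu}$ of norm at most $2$, such that:
\begin{enumerate}
\item $\big|\,\|[s_{r,\nu},x\otimes1]\|_2^2-2\cE_{\Psi_I^r}(x)\big|\le\nu^{-1}\|x\|_2^2$ for all $x\in P_\nu$ and $r\le\nu$;
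\item the assignments
\[x\mapsto(E_{P_\nu}(x)\otimes1)_\cU\ \ (x\in\R_I),\qquad a_l\mapsto(1\otimes w_{l,\nu})_\cU,\qquad s_r\mapsto(s_{r,\nu})_\cU\]
extend to an embedding $M_I\hookrightarrow\prod_\cU(P_\nu\otimes\bM_{d_\nu})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_\nu^r=E_{P_\nu}\circ\Psi_I^r|_{P_\nu}$. This is a Markov map on $P_\nu$, and its energy is the restriction of the energy of $\Psi^r_I$. As $\nu\to\infty$, $\Phi^r_\nu\circ E_{P_\nu}\to\Psi^r_I$ pointwise in $\|\cdot\|_2$. By the formula for moments as sums over noncrossing pairings, the trace in $M(P_\nu,\Phi_\nu)$ of any fixed word in $\bigcup_{\nu'}P_{\nu'}$, the $a_l^{\pm1}$ and the $s_r$ converges to its trace in $M_I$.

Now fix $\nu$. Write $\Phi_\nu^r(x)=\sum_lc_lxc_l^*$ with finitely many $c_l\in P_\nu$. By symmetry, we also have $\Phi_\nu^r(x)=\sum_lc_l^*xc_l$. Averaging the two expressions and splitting each $c_l$ into real and imaginary parts gives $\Phi_\nu^r(x)=\sum_lh_{r,l}xh_{r,l}$ with $h_{r,l}$ self-adjoint.

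Let $(\sigma_{r,l})$ be a free standard semicircular family in $L(\bF_\infty)$. Then the elements
\[\sum_lh_{r,l}\otimes\sigma_{r,l}\in P_\nu\otimes\big(L(\bF_2)*L(\bF_\infty)\big)\]
form a $P_\nu\otimes L(\bF_2)$-valued semicircular family with covariances $\Phi^r_\nu\otimes\tau$. So $M(P_\nu,\Phi_\nu)$ is contained in this tensor product.

By Fact \ref{random}, $L(\bF_2)*L(\bF_\infty)$ embeds in an ultraproduct of matrix algebras in such a way that $a_1,a_2$ have unitary lifts satisfying \eqref{expander} in every coordinate. Tensor this embedding with $P_\nu$, and lift each $s_r$ to self-adjoint matrices of norm at most $2$. At a suitable coordinate, the lifts reproduce any prescribed finite set of moments of $M(P_\nu,\Phi_\nu)$ to any prescribed accuracy.

Since $P_\nu$ is finite-dimensional, Lemma \ref{gap}(2) shows that we can achieve (1) in this way. Letting the finite sets of moments exhaust all words as $\nu\to\infty$, with accuracy tending to $0$, we also achieve (2).
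\end{proof}

Identify $P_{I,\nu}\otimes\bM_{d_\nu}\otimes\R$ with $\R$ for each $\nu$. Lemma \ref{model} then yields an embedding $\pi_I:M_I\hookrightarrow\R^\cU$.

\subsection{The relative commutants}

\begin{thm}\label{embthm}
Let $\cD$ be the relative commutant in $(\R^{\otimes p})^\cU$ of the image of $\pi_{I_1}\otimes\cdots\otimes\pi_{I_p}$. If $I_1,\dots,I_p$ are pairwise almost disjoint, then $\cD$ is a factor. Otherwise, the center of $\cD$ is diffuse.
\end{thm}

\begin{proof}
Put $\bP_\nu=\bigotimes_iP_{I_i,\nu}\subseteq\bB$. Let $\R_0$ be the tensor product of the $p$ extra copies of $\R$ used to define the $\pi_{I_i}$.

Both \eqref{expander} and Lemma \ref{model}(1) are inequalities between quadratic forms, so they persist after tensoring with any Hilbert space. By the first, an element commutes with the images of all the $a_l$ if and only if it lies in
\[\prod_\cU(\bP_\nu\otimes\R_0)\subseteq(\bB\otimes\R_0)^\cU.\]
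By the second, such an element commutes with the images of all the $s_r$ if and only if it is fixed by every $\Psi^r_{(i)}\otimes\id$. In that case it commutes with $\bB$, as in Proposition \ref{central}. Hence
\[\cD=\Big\{y\in\prod_\cU(\bP_\nu\otimes\R_0):(\Psi^r_{(i)}\otimes\id)(y)=y\text{ for all }i\text{ and }r\Big\}.\]

Suppose that the sets are pairwise almost disjoint, and let $z\in\cZ(\cD)$ have trace zero. Then $z$ commutes with $(1\otimes\R_0)^\cU\subseteq\cD$. Averaging over the unitary group of the factor $\R_0$ shows that $z=(z_\nu)_\cU$ with $z_\nu\in\bP_\nu$ of trace zero. In particular, $z\in\cC$.

Each $z_\nu$ is supported on sites of height at most $\nu$. So in the proof of Proposition \ref{factor} we may take $v^{(\nu)}$ to be a product of at most $\nu$ unitaries from sets $S_n^{r_\nu}$ with $n\le\nu$. Then $v^{(\nu)}$ is within $1/\nu$ of a unitary of $\bP_\nu$, so the resulting unitary $v$ lies in $\cD$. Therefore $\|z\|_2\le\|[v,z]\|_2=0$, and $\cD$ is a factor.

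If instead $I_1\cap I_2$ is infinite, consider the unitary $X$ from the proof of Theorem \ref{mainthm}. Since $n(\nu)\le\nu$, it lies in $\prod_\cU\bP_\nu$, and hence in $\cD$. The estimate \eqref{rigid} remains true for $\boldsymbol\Psi^1\otimes\id$ on $\bB\otimes\R_0$. So $X$ is a central element of $\cD$ with atomless spectral measure.
\end{proof}

\begin{cor}
Each $M_I$ embeds into $\R^\cU$. The class of $\pi_I$ is an extreme point of Brown's space of embeddings of $M_I$, while the class of $\pi_I\otimes\pi_I$ is not an extreme point of the corresponding space for $M_I\otimes M_I$.
\end{cor}

\begin{proof}
Combine Theorem \ref{embthm} with Brown's theorem that a class is extreme if and only if its relative commutant is a factor \cite[\S5]{brown}.
\end{proof}

\section{Landscape}\label{landscape}

\subsection{Comparison with the known examples}

Recall that $Q\subseteq P$ has \textbf{spectral gap} if there are a finite set $F\subseteq Q$ and a constant $c>0$ such that
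\[\sum_{x\in F}\|[x,\zeta]\|_2^2\ge c\|\zeta-E_{Q'\cap P}(\zeta)\|_2^2\qquad(\zeta\in L^2(P)).\]
Consider the following condition on a II$_1$ factor $P$:
\begin{itemize}
\item[$(*)$] every finite subset of $P$ is arbitrarily close in $\|\cdot\|_2$ to a subalgebra $Q\subseteq P$ which has spectral gap and for which $Q'\cap P$ is a factor.
\end{itemize}
This holds for $\R$ and for infinite tensor products of full factors. A uniform version of it, the \emph{FC limit spectral gap property}, is what \cite{GJKP} uses to treat the infinitely generic factors and the tensor products of $\R$ with full factors. A standard averaging argument shows that no factor satisfying $(*)$ can take part in a counterexample.

\begin{prop}
If $P$ satisfies $(*)$ and $M$ is super McDuff, then $P\otimes M$ is super McDuff.
\end{prop}

\begin{proof}
Let $z$ be in the center of $(P\otimes M)_\cU$, and let $Q$ be as in $(*)$. By spectral gap, $z\in((Q'\cap P)\otimes M)^\cU$. Averaging over the unitary group of the factor $Q'\cap P$ in each coordinate produces a unitary $v\in(Q'\cap P)^\cU$ with
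\[\|[v,z]\|_2\ge\|z-E_{M^\cU}(z)\|_2.\]
Letting $Q$ vary and diagonalizing, we obtain such a unitary $v$ in $P_\cU$. Since $v$ commutes with $z$, we get $z\in M^\cU$. So $z\in\cZ(M_\cU)=\bC$. Finally, $(P\otimes M)_\cU$ contains $M_\cU$ and is therefore infinite-dimensional.
\end{proof}

\begin{cor}
The super McDuff factors $M_I$ do not satisfy $(*)$. In particular, they do not have the FC limit spectral gap property.
\end{cor}

\subsection{Two questions}

In our examples, the center of a tensor product always comes from a pair of tensor factors.

\begin{question}
Are there super McDuff factors $M_1,M_2,M_3$ such that $M_i\otimes M_j$ is super McDuff for all $i\ne j$, while $M_1\otimes M_2\otimes M_3$ is not?
\end{question}

We also do not know whether the phenomenon occurs for groups.

\begin{question}
Is there a countable group $\Gamma$ such that $L(\Gamma)$ is super McDuff and $L(\Gamma\times\Gamma)$ is not?
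\end{question}

\end{document}
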